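\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dep}{dep}

\title{Maximal Averages over Convex Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Bourgain's circular maximal theorem to convex curves with no regularity or curvature assumptions. If arclength measure has Fourier decay exponent $a>1/4$, then the maximal operator is bounded on $L^p$ for $p>1/a$ and unbounded for $p<1/a$. Some lower bound on $a$ is necessary: for each $a<1/6$ we construct a strictly convex $C^2$ curve with decay of order $a$ whose maximal operator is unbounded on every $L^p$, $p<\infty$. The range $p>1/a$, conjectured by Stein and Iosevich--Sawyer in the smooth category, also fails for convex $C^k$ curves, for every finite $k$.
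\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\Omega\subset\R^2$ be a compact convex set with the origin in its interior. Write $\Gamma$ for its boundary and $\sigma$ for arclength measure on $\Gamma$. For $f\in C_c(\R^2)$ define
\[
M_\Gamma f(x):=\sup_{t>0}\Big|\int_\Gamma f(x+ty)\dd\sigma(y)\Big|.
\]
The $L^p$ mapping properties of this operator are known when $\Gamma$ is smooth.

\begin{ltheorem}[Bourgain \cite{B}, Iosevich \cite{I}]\label{thm:A}
Suppose that $\Gamma$ is $C^\infty$, and that its largest order of contact with a tangent line is $m<\infty$. Then $M_\Gamma$ is bounded on $L^p(\R^2)$ if and only if $p>m$.
\end{ltheorem}

Bourgain's theorem is the case $m=2$. The exponent in Theorem \ref{thm:A} can be read off from the Fourier transform, since
\begin{equation}\label{eq:decay}
|\widehat\sigma(\xi)|\lesssim|\xi|^{-a}
\end{equation}
holds exactly when $a\le1/m$. How far \eqref{eq:decay} alone controls maximal averages is an old question. For compactly supported measures and $a>1/2$, Rubio de Francia \cite{RdF} obtained the range $p>1+1/(2a)$. For smooth hypersurfaces and $a\le 1/2$, Stein (for $a=1/2$) and Iosevich--Sawyer \cite{IS} conjectured the range $p>1/a$. We refer to \cite{IKM} for the history, and to Oh \cite{Oh} for the case $a=1/2$.

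A convex curve never has decay of order greater than $1/2$, so the $L^2$ method of \cite{RdF} does not apply to it. The proofs of Theorem \ref{thm:A}, on the other hand, use smoothness. In this paper we ask whether the range $p>1/a$ is a consequence of convexity. The answer turns out to depend on the size of $a$.

\subsection{Main results}
We measure flatness by the lengths of caps.

\begin{definition}[Caps and the decay exponent]
For a unit vector $\omega$, let $h(\omega):=\max_{y\in\Omega}\omega\cdot y$. For $\delta>0$ set
\[
C(\omega,\delta):=\{y\in\Gamma:\omega\cdot y\ge h(\omega)-\delta\},\qquad
\ell(\delta):=\sup_{|\omega|=1}\sigma\big(C(\omega,\delta)\big).
\]
The \emph{decay exponent} $a(\Gamma)$ is the supremum of all $a\geq 0$ for which $\ell(\delta)\lesssim\delta^a$.
\end{definition}

By Lemma \ref{lem:caps}, $a(\Gamma)\le1/2$, and $a(\Gamma)$ is also the supremum of the exponents in \eqref{eq:decay}. Our first result characterises $L^p$ boundedness for $p\le 4$, up to a logarithm, for every convex curve.

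\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ with the following property. Let $\Gamma$ be as above and let $2<p\le4$. If
\begin{equation}\label{eq:suff}
\sum_{j\ge1}j^{C_0}\,2^{j/p}\,\ell(2^{-j})<\infty,
\end{equation}
then $M_\Gamma$ is bounded on $L^p(\R^2)$. Conversely, boundedness on $L^p(\R^2)$ for any finite $p$ implies $\ell(\delta)\lesssim\delta^{1/p}$.

In particular, if $a(\Gamma)>1/4$, then $M_\Gamma$ is bounded for $p>1/a(\Gamma)$ and unbounded for $p<1/a(\Gamma)$.
\end{theorem}

The curve may have corners, and its curvature may vanish almost everywhere (Example \ref{ex:bernoulli}). Our second result shows that the restriction on $p$ cannot be dropped.

\begin{theorem}\label{thm:counter}
Let $k\ge2$ be an integer and let $m>\max\{k,6\}$ be real. There is a strictly convex $C^k$ curve $\Gamma$ satisfying $|\widehat\sigma(\xi)|\lesssim|\xi|^{-1/m}$ such that $M_\Gamma$ is unbounded on $L^p(\R^2)$ for all $1\le p<p(k,m)$, where
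\[
p(2,m):=\infty,\qquad p(k,m):=\frac{(m-k)(m-6)}{3(k-2)}\quad\text{for }k\ge3.
\]
\end{theorem}

Thus, for $C^2$ convex curves, polynomial Fourier decay does not imply boundedness on any $L^p$ with $p<\infty$. Moreover, $p(k,m)>m$ whenever $m\ge4k$. So no finite degree of smoothness suffices for the range $p>1/a$. This does not contradict the conjectures above, which concern $C^\infty$ hypersurfaces.

The estimate behind Theorem \ref{thm:main} also extends Wolff's theorem on unions of circles \cite{W}, which corresponds to $a(\Gamma)=1/2$ below.

\begin{corollary}\label{cor:wolff}
If $Z\subset\R^2\times(0,\infty)$ is compact and has Hausdorff dimension greater than $3-4a(\Gamma)$, then $\bigcup_{(x,t)\in Z}(x+t\Gamma)$ has positive Lebesgue measure.
\end{corollary}

\begin{remark}
Our results fall short of a complete description. Condition \eqref{eq:suff} is sufficient for $2<p\le4$, and by Theorem \ref{thm:counter} it is insufficient for each $p>6$. We do not know what happens for $4<p\le6$. We also do not determine the exact condition at the endpoint, and our positive results are confined to the plane.
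\end{remark}

\subsection{Motivation}
Several theorems about the circle are known to hold for all convex curves, once the frequency decomposition is adapted to the curve. Seeger and Ziesler \cite{SZ} proved this for the C\'ordoba--Fefferman square function and Bochner--Riesz means, and Roy \cite{Roy} proved it for $\ell^2L^6$ decoupling. The circular maximal theorem is the natural next case. It is different in kind, since dilations turn the curve into a cone in $\R^3$.

We use the partition of \cite{SZ,Roy}, but not decoupling, which does not give the sharp $L^4$ estimate that we need. The outline of our proof is that of Mockenhaupt, Seeger and Sogge \cite{MSS}: a reverse square function estimate, a Nikodym maximal estimate, and a square function estimate for planar sectors. For the circular cone, the sharp reverse estimate is due to Guth, Wang and Zhang \cite{GWZ}. Cushman, Demeter and Wu \cite{CDW} recently derived it from an abstract inequality for ordered families of functions. Their inequality (Theorem \ref{thm:CDW}) is the main external input here.

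\subsection{Features of the low-regularity problem}

\subsubsection*{Regularity}
For a smooth curve with positive curvature, stationary phase writes the average as a sum of two half-waves with smooth amplitudes. Nothing like this is available for a general convex curve, where a corner contributes a plane wave whose spectrum runs through the interior of the cone. We instead write the operator as an average of \emph{polygonal waves}, each of which translates finitely many frequency sectors along points of the curve.

\subsubsection*{Homogeneity}
Neighbouring pieces of the curve can have very different lengths. The spectra of the corresponding waves then need not be in convex position. We restore convex position by sorting the pieces into a polylogarithmic number of families (Lemmas \ref{lem:classes} and \ref{lem:margin}).

\subsubsection*{Arithmetic structure}
A $C^k$ curve can imitate, to high accuracy, a polygon whose sides are tangent to a parabola at equally spaced points. The offsets of these sides are values of a quadratic polynomial, so three congruence conditions place all of them on a sparse family of lines. This is the mechanism behind Theorem \ref{thm:counter}. Small sets containing a polygon around every point were studied by Keleti, Nagy and Shmerkin \cite{KNS}. Lattice constructions on $C^k$ convex hypersurfaces were used by Cairo and Zhang \cite{CZ} for the Mizohata--Takeuchi problem.

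\subsection{Notation}
We write $X\lesssim Y$ if $X\le CY$, and $X\approx Y$ if $X\lesssim Y\lesssim X$. Implicit constants may depend on the curve and on the fixed exponents, but never on the scale. Powers of logarithms are absolute. We use $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}\dd x$. For a set $\Sigma\subset\R^2$, the operator $S_\Sigma$ has Fourier multiplier $\mathbf 1_\Sigma$. The operators $P_\lambda$, for dyadic $\lambda$, form a smooth radial Littlewood--Paley decomposition adapted to $|\xi|\approx\lambda$.

\section{Preliminaries}

\subsection{Caps and Fourier decay}
The following facts are standard (compare \cite{BNW}), and we include short proofs.

\begin{lemma}\label{lem:caps}
Let $0<\delta\le1$ and $A\ge1$.
\begin{enumerate}
\item[(i)] $\ell(A\delta)\le2A\,\ell(\delta)$.
\item[(ii)] $\ell(\delta)\gtrsim\delta^{1/2}$.
\item[(iii)] $|\widehat\sigma(\xi)|\lesssim\ell(1/|\xi|)$. Conversely, \eqref{eq:decay} with $0<a<1$ implies $\ell(\delta)\lesssim\delta^a$.
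\end{enumerate}
\end{lemma}

\begin{proof}
(i) The solid cap $\{y\in\Omega:\omega\cdot y\ge h(\omega)-\delta\}$ has perimeter between $\sigma(C(\omega,\delta))$ and twice that. A homothety of ratio $1/A$ about a contact point maps the solid cap of depth $A\delta$ into that of depth $\delta$. Perimeter is monotone on convex sets, and (i) follows.

(ii) Cut $\Gamma$ at $N$ equally spaced points, and at contact points of $N$ equally spaced normals. Each resulting arc lies in a cap of depth $O(N^{-2})$, and one of them has length $\gtrsim1/N$. Take $N\approx\delta^{-1/2}$ and use (i).

(iii) Put $\omega=\xi/|\xi|$ and $\delta=1/|\xi|$. Cut $\Gamma$ into four arcs at extreme points in the directions $\pm\omega$ and $\pm\omega^\perp$. On each arc, the derivative of $\omega\cdot y$ with respect to arclength is monotone. Outside $C(\pm\omega,\delta)$, convexity shows that its modulus is at least $\delta/\ell(\delta)$. Van der Corput's first derivative test gives the upper bound. For the converse, majorise the cap by a nonnegative band-limited function of $(\omega\cdot y-h(\omega))/\delta$. This yields $\sigma(C(\omega,\delta))\lesssim\delta\int_{|r|\le1/\delta}|\widehat\sigma(r\omega)|\dd r$.
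\end{proof}

\subsection{A reduction of the original problem}\label{sec:reduction}
Cover $\Gamma$ by finitely many arcs, each of which is, after a rotation, a graph
\[
y(s):=(s,\gamma(s)),\qquad s\in J,
\]
of a Lipschitz convex function on a compact interval. Define
\[
T_tf(x):=\int_Jf(x+ty(s))\dd s .
\]
Then $M_\Gamma f$ is dominated by the sum, over these arcs, of $\sup_{t>0}T_t|f|$. Our main estimate is the following.

\begin{prop}\label{prop:main}
For $2\le p\le4$ and $\lambda\ge2$,
\[
\|T_tP_\lambda f(x)\|_{L^p(\R^2\times[1/2,3])}\lesssim(\log\lambda)^C\,\ell(1/\lambda)\,\|f\|_{L^p(\R^2)}.
\]
\end{prop}

In proving this we may take $\lambda$ large. We write $\delta:=1/\lambda$ and make two further reductions.

\medskip\noindent\textit{Smoothing the curve.}
Suppose that $\gamma$ is within $O(\delta)$ of an affine function on an interval $I\subseteq J$. Then the arc over $I$ lies in a cap of depth $O(\delta)$ parallel to its chord, so $|I|\lesssim\ell(\delta)$. Fix $U\ge2\,\mathrm{Lip}(\gamma)+2$. Extend $\gamma$ to a convex function on $\R$ with second derivative $1$ outside $J$, mollify it at scale $\varepsilon$, and add $\varepsilon s^2$. We prove bounds that are uniform in small $\varepsilon$ and then apply Fatou's lemma. In view of Lemma \ref{lem:caps}(ii), we may therefore assume the following.
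\begin{enumerate}
\item[(G1)] $\gamma$ is smooth, $\gamma''>0$, and $|\gamma'|\le U/2$ on $J$.
\item[(G2)] The interval $J^*:=(\gamma')^{-1}([-U,U])$ has length $O(1)$.
\item[(G3)] Any subinterval of $J^*$ on which $\gamma$ is within $\delta$ of an affine function has length $O(\ell(\delta))$.
\end{enumerate}
No constant below depends on the size of $\gamma''$.

\medskip\noindent\textit{Localising the function.}
Outside a fixed ball, the kernel of $T_tP_\lambda$ has $L^1$ norm $O(\lambda^{-10})$, uniformly in $t\in[1/2,3]$. So we may assume that $f$ is supported in a unit square, and hence that $\|f\|_2\le\|f\|_p$. Call a multiplier \emph{negligible} if it is $O(\lambda^{-1})$ on $|\xi|\approx\lambda$, uniformly in $t$. By Plancherel's theorem and Bernstein's inequality, a negligible multiplier contributes at most
\[
\lambda^{-1}\lambda^{1-2/p}\|f\|_2\le\lambda^{-1/2}\|f\|_p\lesssim\ell(\delta)\|f\|_p
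\]
to the left-hand side of Proposition \ref{prop:main}.

\subsection{A partition of the curve}\label{sec:partition}
For an interval of slopes $\theta\subseteq[-U,U]$, define its \emph{depth} by
\[
\dep(\theta):=|\theta|\cdot|(\gamma')^{-1}(\theta)|.
\]
Working from left to right, cut $[-U,U]$ into intervals $\theta_1,\dots,\theta_K$ such that $\dep(\theta_k)=\delta$ for $k<K$ and $\dep(\theta_K)\le\delta$. Put $I_k:=(\gamma')^{-1}(\theta_k)$. On $I_k$ the function $\gamma$ is within $\delta$ of an affine function. So (G3) gives
\begin{equation}\label{eq:pieces}
|I_k|\lesssim\ell(\delta)\quad\text{for all }k,\qquad
|\theta_k|\gtrsim\frac{\delta}{\ell(\delta)}\gtrsim\delta\quad\text{for }k<K.
\end{equation}
In particular $2\le K\lesssim\lambda$.

Next, cut the frequency plane into $2^n$ congruent sectors with vertex at the origin, where $\lambda^4\le2^n<2\lambda^4$. Write frequencies in the lower half-plane as
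\[
\xi=\rho(u,-1),\qquad\rho>0,
\]
and call $u$ the \emph{slope} of $\xi$. A sector $\nu$ is \emph{elementary} if it lies in the lower half-plane and all its slopes belong to $[-U,U]$. Let $u_\nu$ be the slope of its central ray, and choose $k(\nu)$ with $u_\nu\in\theta_{k(\nu)}$. All slopes in $\nu$ are within $O(\lambda^{-4})$ of $u_\nu$. By \eqref{eq:pieces}, they lie in $\theta_{k(\nu)}$ or in one of its two neighbours. For a block $B$ of consecutive indices, set
\[
\theta_B:=\bigcup_{k\in B}\theta_k,\qquad I_B:=\bigcup_{k\in B}I_k,\qquad\Sigma_B:=\bigcup_{k(\nu)\in B}\nu.
\]

\subsection{Sorting pairs of blocks}\label{sec:sorting}
We partition $\{1,\dots,K\}^2$ into products $B\times B'$ by the Whitney decomposition. The \emph{near} pairs are the pairs of singletons $\{k\},\{k'\}$ with $|k-k'|\le1$. The \emph{far} pairs are the pairs of non-adjacent, distinct dyadic blocks of equal size whose parents are adjacent, intersected with $\{1,\dots,K\}$. The blocks of a far pair have an index between them, so \eqref{eq:pieces} gives
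\begin{equation}\label{eq:gap}
\operatorname{dist}(\theta_B,\theta_{B'})\gtrsim\delta/\ell(\delta)\qquad\text{for every far pair }(B,B').
\end{equation}
Given a pair $(B,B')$, take the smallest block containing $B\cup B'$ and add one index on each side, where available. We call the corresponding interval of slopes the \emph{hull} of the pair. It contains all slopes of $\Sigma_B$, as well as $\gamma'(I_{B'})$. Its depth lies between $\delta$ and $O(1)$.

Let $Q:=\lceil A\log\lambda\rceil$, where $A$ is a large constant to be fixed in Lemma \ref{lem:ortho}.

\begin{definition}[Sparse families]
Let $D\ge\delta$. A family of intervals $\theta^1,\dots,\theta^N\subseteq[-U,U]$, ordered from left to right, is \emph{$D$-sparse} if each has depth at most $2D$, and if between any two consecutive ones there are $Q$ intervals with disjoint interiors, each of depth at least $D$.
\end{definition}

\begin{lemma}\label{lem:classes}
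The pairs $(B,B')$ can be sorted into $O((\log\lambda)^3)$ classes with the following properties. In each class, the pairs are all near or all far, and their hulls form a $D$-sparse family for some $D\ge\delta$.
\end{lemma}

\begin{proof}
Fix the size of the blocks and the offset of $B'$ from $B$, which is at most three blocks. Then fix the position of $B$ modulo seven blocks. This takes $O(\log\lambda)$ classes, and the hulls in each class have disjoint interiors. Next require the depths of the hulls to lie in $[D,2D)$, with $D/\delta$ a power of two. This takes $O(\log\lambda)$ further choices. Finally, number the remaining hulls from left to right and sort them modulo $Q+1$.
\end{proof}

\section{Polygonal waves}

This section proves the following estimate, to which Proposition \ref{prop:main} will be reduced.

\begin{prop}\label{prop:polygon}
Let $\theta^1,\dots,\theta^N$ be $D$-sparse. For each $j$, let $\Sigma_j$ be a union of consecutive elementary sectors with slopes in $\theta^j$. Let $y_j=y(s_j)$, where $\gamma'(s_j)\in\theta^j$, and let $|c_j|\le1$. If $\widehat g$ is supported in $|\xi|\approx\lambda$ and $2\le p\le4$, then
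\[
\Big\|\sum_{j=1}^Nc_j\,(S_{\Sigma_j}g)(x+ty_j)\Big\|_{L^p(\R^2\times[1/2,3])}\lesssim(\log\lambda)^C\|g\|_{L^p(\R^2)}.
\]
\end{prop}

We shall use two known results.

\begin{ltheorem}[Cushman--Demeter--Wu {\cite[Theorem 1.1]{CDW}}]\label{thm:CDW}
Let $F_1,\dots,F_N$ be $L^4$ functions on a measure space. Suppose that
\[
\int F_iF_j\overline{F_kF_l}=0\quad\text{and}\quad\int F_iF_l\overline{F_jF_k}=0\qquad\text{whenever }i<j<k<l.
\]
Then $\|\sum_jF_j\|_4\le C(1+\log N)^2\|(\sum_j|F_j|^2)^{1/2}\|_4$, with $C$ absolute.
\end{ltheorem}

\begin{ltheorem}[C\'ordoba \cite{C}]\label{thm:cordoba}
If $\nu_1,\dots,\nu_N$ is a partition of $\R^2$ into congruent sectors with vertex at the origin, then $\|(\sum_j|S_{\nu_j}g|^2)^{1/2}\|_4\le C(1+\log N)^C\|g\|_4$, with $C$ absolute.
\end{ltheorem}

\subsection{Convex position}
Let $\gamma^*$ be the Legendre transform of $\gamma$ on $[-U,U]$. Its derivative is $(\gamma')^{-1}$, so that $\dep(\theta)=|\theta|\int_\theta(\gamma^*)''$.

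\begin{lemma}\label{lem:margin}
Let $u_1<u_2<u_3$ lie in three different intervals of a $D$-sparse family. At $u_2$, the chord of $\gamma^*$ from $u_1$ to $u_3$ exceeds $\gamma^*$ by at least $cQD$. Here $c>0$ is independent of $A\ge1$.
\end{lemma}

\begin{proof}
The excess of the chord is a convex combination of
\[
\int_{u_1}^{u_2}(u-u_1)(\gamma^*)''(u)\dd u\qquad\text{and}\qquad\int_{u_2}^{u_3}(u_3-u)(\gamma^*)''(u)\dd u .
\]
By symmetry it suffices to bound the first integral from below. The interval $[u_1,u_2]$ contains $Q$ intervals of depth at least $D$ with disjoint interiors. Let $b_1,\dots,b_Q$ be their lengths, from left to right. Since $D\geq\delta$, (G2) gives $\delta\lesssim b_i\lesssim1$. For $i\geq 2$, the integral of $(\gamma^*)''$ over the $i$th interval is at least $D/b_i$, and $u-u_1\ge b_{i-1}$ there. By the inequality of the means, the first integral is at least
\[
D\sum_{i=2}^Q\frac{b_{i-1}}{b_i}\ \ge\ D(Q-1)\Big(\frac{b_1}{b_Q}\Big)^{1/(Q-1)}\ \gtrsim\ QD,
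\]
because $Q\ge\log\lambda$.
\end{proof}

Fix a Schwartz function $\chi$ on $\R$ with $|\chi|\ge1$ on $[1/2,3]$ and with $\widehat\chi$ supported in $[-1,1]$. In the setting of Proposition \ref{prop:polygon}, put
\[
g_j:=S_{\Sigma_j}g,\qquad F_j(x,t):=c_j\chi(t)g_j(x+ty_j).
\]
The next argument adapts the one given for the circular cone in \cite[\S3]{CDW}.

\begin{lemma}\label{lem:ortho}
If $A$ is large enough, then $F_1,\dots,F_N$ satisfy the hypothesis of Theorem \ref{thm:CDW} on $\R^3$.
\end{lemma}

\begin{proof}
A point of the spectrum of $F_j$ has the form $\rho(u,-1,z)$, where $\rho\approx\lambda$, $u\in\theta^j$, and
\[
|z-(us_j-\gamma(s_j))|\le1/\rho\lesssim D.
\]
Since $u$ and $\gamma'(s_j)$ both belong to $\theta^j$, we have
\[
0\le\gamma^*(u)-(us_j-\gamma(s_j))=\int_{\gamma'(s_j)}^{u}\big((\gamma')^{-1}(v)-s_j\big)\dd v\le\dep(\theta^j)\le2D.
\]
Thus $|z-\gamma^*(u)|\le C_1D$, with $C_1$ independent of $A$. Choose $A$ so that $cQ>2C_1$. By Lemma \ref{lem:margin}, whenever three points $(u,z)$ come from three different indices, the middle one lies strictly below the line through the other two.

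Now take $i<j<k<l$ and points $X_i,X_j,X_k,X_l$ in the respective spectra. Suppose that the sum of two of them equals the sum of the other two. Dividing by the second coordinate, we find that the two corresponding segments in the $(u,z)$-plane meet. For $X_i+X_j=X_k+X_l$ this is impossible, since the segments lie over disjoint intervals of $u$. For $X_i+X_l=X_j+X_k$ it is impossible, since one segment lies strictly below the other. The relevant products therefore have disjoint spectra, and Plancherel's theorem finishes the proof.
\end{proof}

\subsection{A Nikodym maximal estimate}
The next bound depends only on the number of directions. Its proof is a Rademacher--Menshov argument.

\begin{lemma}\label{lem:nikodym}
Let $y_1,\dots,y_N$ lie in this order on the graph of a convex function. For $H\in L^2(\R^3)$, put
\[
W_j(x):=\int_\R|\chi(t)|^2H(x-ty_j,t)\dd t.
\]
Then $\|\max_j|W_j|\|_{L^2(\R^2)}\lesssim(1+\log N)\|H\|_{L^2(\R^3)}$.
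\end{lemma}

\begin{proof}
Let $\widehat H(\xi,t)$ be the Fourier transform of $H$ in $x$. Then $\widehat W_j(\xi)=G_\xi(\xi\cdot y_j)$, where
\[
G_\xi(\tau):=\int|\chi(t)|^2\widehat H(\xi,t)e^{-it\tau}\dd t,\qquad
\int\big(|G_\xi|^2+|G_\xi'|^2\big)\dd\tau\lesssim\int|\widehat H(\xi,t)|^2\dd t .
\]
For any $\tau<\tau'$ we have
\[
|G_\xi(\tau')-G_\xi(\tau)|^2\lesssim\int_\tau^{\tau'}\big(|G_\xi|^2+|G_\xi'|^2\big).
\]
This follows from Cauchy--Schwarz if $\tau'-\tau\le1$, and otherwise from the Sobolev inequality on a unit interval at each end.

The function $s\mapsto\xi\cdot y(s)$ is convex or concave. Hence, for any $j_1<j_2<\cdots$, the intervals between $\xi\cdot y_{j_i}$ and $\xi\cdot y_{j_{i+1}}$ cover almost every point at most twice. Summing in $i$ and integrating in $\xi$, we get
\[
\sum_i\|W_{j_{i+1}}-W_{j_i}\|_2^2\lesssim\|H\|_2^2 .
\]
Also $\|W_1\|_2\lesssim\|H\|_2$. Expanding $j-1$ in binary gives
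\[
\max_j|W_j|\le|W_1|+\sum_{2^r<N}\Big(\sum_i|W_{1+(i+1)2^r}-W_{1+i2^r}|^2\Big)^{1/2},
\]
where the inner sum runs over $i\ge0$ with $1+(i+1)2^r\le N$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:polygon}]
The sectors $\Sigma_j$ are disjoint, so the case $p=2$ is Plancherel's theorem at each fixed $t$. We may insert a smooth cutoff to $|\xi|\approx\lambda$ and interpolate, so it remains to treat $p=4$. Note that $N\lesssim\lambda$. By Lemma \ref{lem:ortho} and Theorem \ref{thm:CDW},
\[
\Big\|\sum_jF_j\Big\|_{L^4(\R^3)}^2\lesssim(\log\lambda)^4\Big\|\sum_j|F_j|^2\Big\|_{L^2(\R^3)}.
\]
Let $H\ge0$ with $\|H\|_2=1$. A change of variables and Lemma \ref{lem:nikodym} give
\[
\int_{\R^3}\sum_j|F_j|^2H\le\int_{\R^2}\sum_j|g_j|^2W_j\lesssim(\log\lambda)\Big\|\Big(\sum_j|g_j|^2\Big)^{1/2}\Big\|_4^2 .
\]
Finally, each $\Sigma_j$ is a disjoint union of dyadic sectors of angles $2\pi2^{-r}$, $r\le n$, with at most two of each angle. Applying Theorem \ref{thm:cordoba} once for each $r$, we obtain $\|(\sum_j|g_j|^2)^{1/2}\|_4\lesssim(\log\lambda)^C\|g\|_4$.
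\end{proof}

\section{Main estimates}

\subsection{Proof of Proposition \ref{prop:main}}
The multiplier of $T_t$ is $\int_Je^{it\xi\cdot y(s)}\dd s$. If $|\xi_1|\ge\frac34U|\xi_2|$, then by (G1) the derivative of the phase is monotone and has modulus $\gtrsim|\xi|$. So the multiplier is negligible in this region. Every other frequency lies in an elementary sector or in the reflection of one, and the reflections are handled by complex conjugation. On the elementary sectors, the multiplier equals
\begin{equation}\label{eq:pairs}
\sum_{(B,B')}\mathbf 1_{\Sigma_B}(\xi)\int_{I_{B'}\cap J}e^{it\xi\cdot y(s)}\dd s .
\end{equation}

\medskip\noindent\textbf{Claim.} After a negligible multiplier is removed from \eqref{eq:pairs}, the term indexed by $(B,B')$ takes the form
\begin{equation}\label{eq:rep}
\Lambda(\xi,t)\int\mathbf 1_\Sigma(\xi)\,e^{it\xi\cdot y(s)}\dd\mu_{B,B'}(\Sigma,s).
\end{equation}
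Here $\Sigma\subseteq\Sigma_B$ ranges over unions of consecutive elementary sectors, $s\in I_{B'}$, and $\mu_{B,B'}$ is a complex measure of total variation $O(\ell(\delta))$. The factor $\Lambda$ equals $1$ for near pairs and $\lambda/(t\rho)$ for far pairs.

\medskip
For near pairs we take $\Sigma=\Sigma_B$ and use \eqref{eq:pieces}. Now let $(B,B')$ be a far pair. Suppose that $B'$ lies to the left of $B$, the other case being symmetric. Let $u_0$ be the left endpoint of $\theta_B$, and write $I_{B'}\cap J=[s',s'']$. By \eqref{eq:gap},
\begin{equation}\label{eq:gap2}
u_0-\gamma'(s)\gtrsim\delta/\ell(\delta)\qquad\text{for }s\in[s',s''].
\end{equation}
For $\xi=\rho(u,-1)$ in an elementary sector $\nu\subseteq\Sigma_B$, we have the identity
\[
e^{it\xi\cdot y(s)}=\frac{\partial_se^{it\xi\cdot y(s)}}{it\rho\,(u_\nu-\gamma'(s))}+\frac{u_\nu-u}{u_\nu-\gamma'(s)}\,e^{it\xi\cdot y(s)}.
\]
The second term is $O(\lambda^{-3})$. For a fixed $\xi$, the intervals $I_{B'}$ that occur have disjoint interiors, so these terms contribute a negligible multiplier in total.

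To treat the first term, let $\Sigma(v)$ be the union of the elementary sectors $\nu'\subseteq\Sigma_B$ with $u_{\nu'}\le v$. For $\xi\in\nu$,
\[
\frac1{u_\nu-\gamma'(s)}=\int_{u_0}^\infty\frac{\mathbf 1_{\Sigma(v)}(\xi)}{(v-\gamma'(s))^2}\dd v .
\]
We substitute this and integrate by parts in $s$. The result is
\[
\frac{\lambda}{t\rho}\cdot\frac\delta i\int_{u_0}^\infty\mathbf 1_{\Sigma(v)}(\xi)\bigg(\Big[\frac{e^{it\xi\cdot y(s)}}{(v-\gamma'(s))^2}\Big]_{s=s'}^{s=s''}-\int_{s'}^{s''}\frac{2\gamma''(s)\,e^{it\xi\cdot y(s)}}{(v-\gamma'(s))^3}\dd s\bigg)\dd v .
\]
This has the form \eqref{eq:rep}. By \eqref{eq:gap2}, the total variation of the measure is at most
\[
\delta\bigg(\frac2{u_0-\gamma'(s'')}+\int_{s'}^{s''}\frac{\gamma''(s)\dd s}{(u_0-\gamma'(s))^2}\bigg)\le\frac{3\delta}{u_0-\gamma'(s'')}\lesssim\ell(\delta),
\]
which proves the claim.

\medskip
Fix one of the classes of Lemma \ref{lem:classes}, and number its pairs $j=1,\dots,N$ in the order of their hulls. If the pairs are near, let $g:=P_\lambda f$. If they are far, let $g$ be obtained from $P_\lambda f$ by applying a smooth multiplier that equals $\lambda/|\xi_2|$ where $|\xi|\approx\lambda$ and $|\xi_1|\le U|\xi_2|$. In both cases $\|g\|_p\lesssim\|f\|_p$, and the remaining factor $1/t$ is harmless.

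Let $\mu_j$ be the measure attached to the $j$th pair; we discard the pairs for which it vanishes. Choose $(\Sigma_j,s_j)$ independently at random with law $|\mu_j|/\|\mu_j\|$. By \eqref{eq:rep}, the contribution of the class is $O(\ell(\delta))$ times the expectation of
\[
\sum_jc_j\,(S_{\Sigma_j}g)(x+ty(s_j)),
\]
where the coefficients $|c_j|\le1$ do not depend on $(x,t)$. Each of these sums satisfies the hypotheses of Proposition \ref{prop:polygon}, with $\theta^j$ the hull of the $j$th pair. We apply Minkowski's inequality and sum over the $O((\log\lambda)^3)$ classes. \qed

\subsection{Proof of Theorem \ref{thm:main}}
Let $f$ be a Schwartz function and put $F(x,t):=T_tP_\lambda f(x)$. As a function of $t$, it has spectrum in an interval $[-C\lambda,C\lambda]$. A reproducing formula therefore gives
\[
\sup_{1\le t\le2}|F(x,t)|^p\lesssim\lambda\int_{1/2}^3|F(x,t)|^p\dd t+\lambda^{-10}\int_\R\frac{|F(x,t)|^p}{1+t^2}\dd t .
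\]
We use Proposition \ref{prop:main} for the first term, and the bound $\|F(\cdot,t)\|_p\lesssim\|f\|_p$ for the second. With $\lambda=2^j$, this yields
\begin{equation}\label{eq:local}
\Big\|\sup_{1\le t\le2}|T_tP_{2^j}f|\Big\|_p\lesssim B_j\|f\|_p,\qquad B_j:=j^{C_0}2^{j/p}\ell(2^{-j}).
\end{equation}

Suppose now that $2^{-k}\le t\le2^{1-k}$. The frequencies of $f$ below $2^k$ contribute at most a multiple of the Hardy--Littlewood maximal function. For the others, we rescale \eqref{eq:local}. Writing $\widetilde P_\lambda$ for a slightly wider projection, we get for each $j\ge1$
\[
\Big\|\sup_{k\in\mathbb Z}\ \sup_{2^{-k}\le t\le2^{1-k}}|T_tP_{2^{j+k}}f|\Big\|_p^p\lesssim B_j^p\sum_{k}\|\widetilde P_{2^{j+k}}f\|_p^p\lesssim B_j^p\|f\|_p^p,
\]
since $p\ge2$. Summing in $j$ and using \eqref{eq:suff}, we bound $\sup_{t>0}|T_tf|$ on $L^p$. The bound extends to $C_c(\R^2)$ by approximation, and \S\ref{sec:reduction} then gives the bound for $M_\Gamma$.

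For the converse, fix $\omega$ and $\delta\le1$. Let $f\ge0$ be a continuous function that is at least $1$ on $\{|z\cdot\omega|\le2\delta,\ |z|\le C\}$ and satisfies $\|f\|_p^p\lesssim\delta$. Suppose that $|x\cdot\omega^\perp|\le1$ and that $t:=-x\cdot\omega/h(\omega)$ lies in $[1,2]$. Then $f\geq 1$ on $x+tC(\omega,\delta)$. Such points $x$ form a set of measure $\approx1$. Boundedness of $M_\Gamma$ thus forces $\sigma(C(\omega,\delta))^p\lesssim\delta$.

Finally, if $a(\Gamma)>1/4$, then \eqref{eq:suff} holds for $1/a(\Gamma)<p\le4$. Larger exponents follow by interpolation with $L^\infty$. \qed

\subsection{Proof of Corollary \ref{cor:wolff}}
After passing to a subset and rescaling, we may assume that $Z\subset\R^2\times[1,2]$. By Frostman's lemma, $Z$ supports a probability measure $\nu$ with $\nu(B(z,r))\lesssim r^\alpha$ for some $\alpha>3-4a(\Gamma)$. The function $T_tP_\lambda f(x)$ has spectrum in a ball of radius $O(\lambda)$ in $\R^3$. A reproducing formula and Proposition \ref{prop:main} give
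\[
\|T_tP_\lambda f\|_{L^4(\nu)}\lesssim\lambda^{(3-\alpha)/4}(\log\lambda)^C\ell(1/\lambda)\|f\|_4 .
\]
This is summable over dyadic $\lambda\ge2$, and the low frequencies are controlled by Bernstein's inequality. Hence $\|T_tf\|_{L^4(\nu)}\lesssim\|f\|_4$. If the compact set $\bigcup_Z(x+t\Gamma)$ were null, we could take a smooth $f$ equal to $1$ on it with $\|f\|_4$ arbitrarily small. But then $T_tf(x)=|J|$ on $Z$, a contradiction. \qed

\section{Special examples}

We first record a criterion for estimating $\ell(\delta)$. Suppose that $\Gamma$ is the union of a compact $C^2$ arc of positive curvature and the graph of a Lipschitz convex function $\gamma$. Regarding $\gamma''$ as a measure, suppose that for some $m\ge2$
\begin{equation}\label{eq:criterion}
\gamma''(I)\gtrsim|I|^{m-1}\qquad\text{for every interval $I$ in the domain of $\gamma$.}
\end{equation}
Then $\ell(\delta)\lesssim\delta^{1/m}$. Indeed, a cap $C(\omega,\delta)$ meets the graph over at most two intervals $I$. If $\omega$ is nearly horizontal, then $|I|\lesssim\delta$. Otherwise $\gamma$ is within $O(\delta)$ of an affine function on $I$. The middle third of $I$ then has $\gamma''$-measure $O(\delta/|I|)$, so that $|I|^m\lesssim\delta$. The remaining arc contributes $O(\delta^{1/2})$.

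\begin{example}\label{ex:bernoulli}
Let $1/8<q<1/2$. Let $\gamma''$ be the measure on $[0,1]$ under which the binary digits are independent and equal $0$ with probability $q$. Complete the graph by an arc of positive curvature. The curvature of the graph vanishes almost everywhere. Nevertheless, \eqref{eq:criterion} holds with $m=1+\log_2(1/q)<4$, and the intervals $[0,2^{-n}]$ show that $a(\Gamma)=1/m$. By Theorem \ref{thm:main}, $M_\Gamma$ is bounded for $p>m$ and unbounded for $p<m$.
\end{example}

The rest of this section proves Theorem \ref{thm:counter}. We start from a curve with a single flat point of type $m$, and replace a sequence of short arcs near that point by rounded polygons.

\subsection{Construction of the curve}
Choose $L_j>0$, with $L_1$ small and $L_{j+1}\le L_j/4$, and choose large integers $K_j\to\infty$, such that
\begin{equation}\label{eq:LK}
L_j^{m-k}K_j^{k-2}\to0,\qquad L_j^pK_j^{m/3-2}\to\infty\quad\text{for all }p<p(k,m).
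\end{equation}
For $k=2$ we may take $K_j=\lceil e^{1/L_j}\rceil$. For $k\ge3$ we may take $K_j=\lceil L_j^{-(m-k)/(k-2)}/\log(1/L_j)\rceil$. Put
\[
d_j:=L_j/K_j,\qquad s_j:=1-2L_j,\qquad J_j:=[s_j,s_j+L_j].
\]
Let $0\le\chi_j\le1$ be smooth, equal to $1$ on $J_j$, and supported in the $d_j$-neighbourhood of $J_j$, with $|\chi_j^{(i)}|\lesssim_id_j^{-i}$. These neighbourhoods are disjoint. Fix an even smooth function $\phi\ge0$, supported in $[-1/4,1/4]$, with $\int\phi=1$.

The $j$th polygon has two parameters,
\begin{equation}\label{eq:ranges}
b_j\in[d_j/2,\,d_j]\qquad\text{and}\qquad\beta_j\in[L_j^{m-2}d_j^2,\ 2L_j^{m-2}d_j^2],
\end{equation}
which will be chosen in \S\ref{sec:arith}. Set $\kappa_j:=2\beta_j/b_j^2$, so that $2L_j^{m-2}\le\kappa_j\le16L_j^{m-2}$. Define
\[
w_j(s):=(\kappa_j-d_j^{m-2})\sum_{\substack{i\ge0\\(i+1)b_j\le L_j}}\phi\Big(\frac{s-s_j}{b_j}-i-\frac12\Big),
\]
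\[
w(s):=\Big(1-\sum_j\chi_j(s)\Big)|s-1|^{m-2}+\sum_j\Big(d_j^{m-2}\chi_j(s)+w_j(s)\Big).
\]
Let $\gamma$ be the function on $[-1,2]$ with $\gamma''=w$, $\gamma(0)=-1$ and $\gamma'(0)=0$. Complete its graph by an arc of positive curvature to a closed convex curve $\Gamma$, smooth at the two junctions and enclosing the origin.

\begin{lemma}\label{lem:curve}
For any choice of parameters in \eqref{eq:ranges}, the curve $\Gamma$ is strictly convex and $C^k$, and $|\widehat\sigma(\xi)|\lesssim|\xi|^{-1/m}$.
\end{lemma}

\begin{proof}
Away from $s=1$, the function $w$ is smooth and positive. On the support of $\chi_j$ we have $|s-1|\approx L_j$. There, for $0\le i\le k-2$, \eqref{eq:LK} gives
\[
|w^{(i)}(s)|\lesssim L_j^{m-2}d_j^{-i}\le L_j^{m-k}K_j^{k-2}\cdot L_j^{k-2-i}=o(|s-1|^{k-2-i}).
\]
Elsewhere the same final bound holds because $m>k$. Hence $w\in C^{k-2}$ and $\gamma\in C^k$.

By Lemma \ref{lem:caps}(iii), it remains to verify \eqref{eq:criterion}. Any interval $I$ has a subinterval $I'$ of comparable length on which $|s-1|\gtrsim|I|$, and which is either disjoint from the $d_j$-neighbourhoods of all the $J_j$ or contained in one of them. In the first case $w\gtrsim|I|^{m-2}$ on $I'$. In the second case $w\ge d_j^{m-2}$ on $I'$, which suffices if $|I'|\le10d_j$. If instead $|I'|>10d_j$, then $I'$ contains $\gtrsim|I'|/b_j$ complete bumps of $w_j$. Thus $\int_{I'}w\gtrsim L_j^{m-2}|I'|\gtrsim|I'|^{m-1}$.
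\end{proof}

\subsection{Choice of the parameters}\label{sec:arith}
We choose $(b_j,\beta_j)$ successively in $j$. Fix $j$ and drop it from the notation, writing $s_*$ for $s_j$. Put
\[
\delta:=d^m,\qquad v:=K^{1-m/3},\qquad\eta:=\delta/v,\qquad Q_1:=\Big\lfloor\frac1{4v}\Big\rfloor,\qquad Q_2:=\Big\lfloor\frac K{4v}\Big\rfloor,
\]
and
\[
u_*:=\gamma'(s_*),\qquad c:=\gamma(s_*)-u_*s_* .
\]
The numbers $u_*$ and $c$ depend only on $w|_{[0,s_*]}$, so they are already determined. By convexity, $c\le\gamma(0)=-1$. As $\beta$ and $b$ run through the ranges \eqref{eq:ranges}, each of $c/\beta$ and $2s_*/b$ covers an interval of length greater than $1$. Writing $\mu:=\kappa b=2\beta/b$, we may therefore arrange that
\begin{equation}\label{eq:cong}
\frac c\beta\equiv\frac1{Q_1}\pmod1,\qquad\frac{s_*\mu}\beta\equiv\frac1{Q_1Q_2}\pmod1 .
\end{equation}

For $1\le i<K$, define the $i$th \emph{side} to be the set of $s=s_*+r$ with $|r-ib|\le b/4$. The sides have total length $\approx L$. Integrating $w$ twice and using that $\phi$ is even, we find that on the $i$th side
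\begin{equation}\label{eq:side}
\gamma(s)=\gamma(s_*)+(u_*+i\mu)r-i^2\beta+\tfrac12d^{m-2}(r-ib)^2 .
\end{equation}
The last term is at most $\delta$.

\subsection{Proof of Theorem \ref{thm:counter}}
In this subsection, $\|\cdot\|$ denotes the distance to the nearest integer. We have
\[
\beta/\eta\ge vK^{m-2}=K/v^2\ge16Q_1Q_2 .
\]
So there is a set $\mathcal N$ of $Q_1Q_2$ consecutive integers $n$ for which $t_n:=n\eta/\beta\in[1,2]$. Let $\Pi$ be the parallelogram $\{0\le x_1\le1,\ 0\le x_2-u_*x_1\le1\}$. For $n\in\mathcal N$, define
\[
E_n:=\bigg\{x\in\Pi:\ \Big\|\frac{x_2-u_*x_1+t_nc}\eta\Big\|\le v,\quad\Big\|\frac{\mu(x_1+t_ns_*)}\eta\Big\|\le\frac vK\bigg\}.
\]
The two conditions have periods $\eta\le1$ and $\eta/\mu\le LK^{-2m/3}\le1$ in the coordinates of $\Pi$. Hence $|E_n|\gtrsim v^2/K$.

The sets $E_n$ are pairwise disjoint. Indeed, if $E_n$ meets $E_{n'}$, then \eqref{eq:cong} gives
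\[
\Big\|\frac{n-n'}{Q_1}\Big\|\le2v<\frac1{Q_1}\qquad\text{and}\qquad\Big\|\frac{n-n'}{Q_1Q_2}\Big\|\le\frac{2v}K<\frac1{Q_2}.
\]
The first inequality shows that $Q_1$ divides $n-n'$. The second then shows that $Q_1Q_2$ divides $n-n'$, so $n=n'$. Consequently $E:=\bigcup_nE_n$ has measure $\gtrsim Q_1Q_2v^2/K\gtrsim1$.

Let $x\in E_n$, let $s$ belong to the $i$th side, and put $z:=x+t_n(s,\gamma(s))$. By \eqref{eq:side},
\[
z_2-(u_*+i\mu)z_1=(x_2-u_*x_1+t_nc)-i\mu(x_1+t_ns_*)-i^2n\eta+e,\qquad|e|\le2\delta .
\]
Since $i<K$ and $\delta=v\eta$, it follows that $z$ belongs to
\[
F:=\bigcup_{i=1}^{K-1}\bigg\{z\in\R^2:\ |z|\le C,\quad\Big\|\frac{z_2-(u_*+i\mu)z_1}\eta\Big\|\le4v\bigg\}.
\]
This compact set has measure $O(Kv)=O(K^{2-m/3})$. Choose $f\in C_c(\R^2)$ with $f\ge\mathbf 1_F$ and $\|f\|_p^p\lesssim K^{2-m/3}$. Then $M_\Gamma f\gtrsim L$ on $E$. Restoring the index $j$, we conclude that
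\[
\|M_\Gamma\|_{L^p\to L^p}^p\gtrsim L_j^pK_j^{m/3-2}\qquad\text{for every }j.
\]
By \eqref{eq:LK}, the right-hand side is unbounded when $p<p(k,m)$. Together with Lemma \ref{lem:curve}, this proves the theorem. \qed

\begin{remark}
The same failure occurs in $\R^n$ for every $n\ge3$. Equip the $C^k$ cylinder $\Gamma\times\R^{n-2}$ with the measure $\sigma\otimes\varphi(y')\dd y'$, where $\varphi\ge0$ is a nonzero smooth bump. This measure has Fourier decay of order $1/m$. Multiplying the functions $f$ above by a cutoff in the last $n-2$ variables shows that its maximal operator is unbounded for $p<p(k,m)$.
\end{remark}

\end{document}
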